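\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Exact Range of Compatibility of $G_A/G_V$, $\mu_{p,n}$ and
$\av{r^2_{p,n}}$ in $\chi$QM with Configuration Mixing and an Arbitrary
Pion Form Factor.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chiral quark model ($\chi$QM) with $56$--$70$ mixing is supplemented by
the finite parts of its own pion loop, with the pion--quark form factor left
as an arbitrary non-increasing function. We show that the measured
$G_A/G_V$, both nucleon magnetic moments and both charge radii can then be
reproduced exactly if and only if the mixing angle obeys
$-18.7^\circ\le\phi\le-14.5^\circ$. Both limits are attained. The range
contains the angle found from one gluon exchange, but not the value
$|\phi|=20^\circ$ in common use. It also restricts the quark mass to
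329--342 MeV and bounds the strange polarization. An explicit solution fits
the octet axial charge and the E866 asymmetry as well.
\end{abstract}

The constituent quark model accounts for many static properties of baryons
with very few parameters. In its nonrelativistic form, however, it
overestimates $G_A/G_V$ and misses the spin and flavor structure of the
nucleon sea. Goldstone boson emission, the basic process of the chiral quark
model ($\chi$QM), addresses these defects \cite{chiqm}. A negative neutron
radius arises from a different effect, the mixing of the $56$ and $70$
multiplets by one gluon exchange \cite{LY,IKK}. The nucleon Foldy term
cannot take its place, since it cancels against part of the Dirac radius
\cite{Isgur}.

Dahiya and Gupta \cite{DG} combined the two effects and obtained an
approximate common description of $G_A/G_V$, $\mu_{p,n}$ and $\av{r_n^2}$,
with $|\phi|\simeq20^\circ$. In their treatment the sea only rescales the
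magnetic moments \cite{CL}. With $P=\sin^2\phi$ this forces
$\mu_p/\mu_n=-(3-2P)/(2-2P)\le-3/2$, whereas the measured ratio is $-1.460$.
The sea is also left out of $\av{r_n^2}$, and the proton radius is not
considered.

Later work in this model added the orbital moment of the sea, which gave
$\mu_p=2.80$ and $\mu_n=-1.99$ \cite{DG2}. The radii were described with
three further fitted constants \cite{DS}, and the framework remains in use
\cite{Waman}. Pion loops on constituent quarks have been calculated for
particular regulators \cite{loops,GR}. The closest such calculation is that
of Glozman and Riska \cite{GR}, who used a monopole form factor and no
mixing. Light-front models describe the full form factors, with either
fitted quark anomalous moments \cite{CPSS} or a meson cloud with a chosen
vertex \cite{PB,CM}. Since the size of a pion cloud depends on the regulator
\cite{Meissner}, a fit with one vertex does not tell us which mixing angles
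the data allow.

In this communication we answer that question for all non-increasing form
factors at once. The magnetic moments fix two moments of a positive weight,
and the same weight determines the cloud contribution to the radii. This
leads to a necessary and sufficient condition on $\phi$, Eq.~(\ref{main})
below. To our knowledge no such condition has been given before.

We start from the process $q\to q'+{\rm GB}$ and keep the notation of
\cite{DG}. A light quark emits a charged pion with helicity flip with
probability $a$. The couplings of $K$, $\eta$ and $\eta'$ relative to the
pion are $\alpha$, $\beta$ and $\zeta$. The nucleon state is
\be
|N\rangle=\cos\phi\,|56,0^+\rangle_{N=0}+\sin\phi\,|70,0^+\rangle_{N=2},
\ee
for which $\Delta u_v+\Delta d_v=1$ and $\Delta u_v-\Delta d_v=(5-4P)/3$.

The pion couples through $ig_{\pi qq}\bar q\gamma_5\vec\tau\cdot\vec\pi q$,
with the Goldberger--Treiman value $g_{\pi qq}=gm/f_\pi$. Here $m$ and $g$
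are the mass and axial coupling of the dressed quark. Let $M$ be the proton
mass, and put
\be
c=\frac{g_{\pi qq}^2}{16\pi^2},\qquad X=\frac Mm,\qquad
z=\frac{m_\pi^2X^2}{M^2},\qquad D=y^2+z(1-y).
\ee
A $\pi^0$ with momentum fraction $y$ is emitted with probability
\be
c\,y\,\frac{\ell_\perp^2+m^2y^2}{(\ell_\perp^2+m^2D)^2}\,
d\ell_\perp^2\,dy ,
\ee
and a charged pion with twice this probability (see, e.g., \cite{CM}). The
$\ell_\perp^2$ term flips the helicity. Its integral diverges, and we keep
it as the free parameter $a$, as in \cite{DG}. The other term conserves
helicity and has the finite integral $n=c\int y^3/D$. Integrals over $y$ run
from 0 to 1 unless otherwise indicated.

The loop contributions to the anomalous moment and the Dirac radius are
finite as well. We denote by $q$ and $\pi$ the diagrams with the photon on
the quark line and on the pion line. Per unit charge they are (\cite{GR},
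Eqs.~(13) and (17), with $x=1-y$)
\begin{align}
\kappa_q&=-2c\int\frac{y^3}{D},&
m^2r_{1q}^2&=c\int y^3\Big(\frac2D+\frac{y^2}{D^2}\Big),\nonumber\\
\kappa_\pi&=2c\int\frac{y^2(1-y)}{D},&
m^2r_{1\pi}^2&=c\int(1-y)^3\Big(\frac1D-\frac{2y^2}{D^2}\Big).
\label{loop}
\end{align}
The $u$ quark receives $2\times(\pi)$ and the $d$ quark receives
$(q)-2\times(\pi)$.

Our model is that of \cite{DG} with these finite terms restored. The heavier
bosons enter only through their helicity-flip probabilities. Currents are
one-body, and quarks and pions have no size beyond that produced by the
loop.

To include a general form factor, introduce $\tau=y^2/(1-y)$, so that
$D=(1-y)(z+\tau)$ and $d\tau/dy=y(2-y)/(1-y)^2$. For a polynomial
$u=O(y^2)$, partial integration gives
\be
\int\frac{u}{D^2}=\int\frac{1-y}{D}\,\frac{d}{dy}
\Big[\frac{u}{y(2-y)}\Big].
\ee
The Sachs radii $r^2=r_1^2+3\kappa/2m^2$ then become
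\be
m^2r_q^2=c\int\frac{y^2}{D}\,p(y),\qquad
m^2(r_\pi^2-r_q^2)=c\int\frac{y^2}{D}\,h(y),
\label{sachs}
\ee
\be
p(y)=1+2y-\frac4{(2-y)^2},\qquad h(y)=\frac3y+\frac3{(2-y)^2}-5 .
\ee
On $(0,1]$ the function $p$ is concave with $p<0.24$, and $h$ is convex with
$h>0.79$.

Every finite quantity is now an integral of the pion propagator, at the
Euclidean momentum $\ell^2=m^2\tau$, against a kernel independent of
$m_\pi$. A similar representation is familiar from the muon anomaly
\cite{LPR}.

We replace the propagator by $v(\ell^2)=G(\ell^2)/(\ell^2+m_\pi^2)$ and use
the current-conserving prescription of \cite{GrossRiska,GR}. There the two
propagators next to the photon are replaced by
$[v(\ell_1^2)-v(\ell_2^2)]/(\ell_2^2-\ell_1^2)$. Both diagrams are thus
linear in $v$. If $v$ is a combination of free propagators and their mass
derivatives, its only effect is therefore $1/D\to G/D$ in $n$, $\kappa$ and
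Eq.~(\ref{sachs}). Other form factors are defined as limits of these.

We call $G$ {\em admissible} if it is non-increasing and $0\le G\le1$. This
covers Pauli--Villars, multipole, Gaussian and sharp cutoffs, and every
coupling up to the Goldberger--Treiman value. All dependence on $G$ is
carried by the weight
\be
w(y)=4Xc\,\frac{y^2G}{D}=\frac{Kg^2}{X}\,\frac{y^2G}{D},\qquad
K=\Big(\frac{M}{2\pi f_\pi}\Big)^2 .
\label{w}
\ee
In particular $n=\int yw/4X$.

Consider first the spin polarizations. Helicity-conserving emission turns
$u_+$ into $d_+$ with probability $2n$. It lowers the isovector polarization
of a quark by $4n$ and leaves the isoscalar one unchanged. Adding this to
the flip terms of \cite{DG}, and writing
$\sigma=\alpha^2+(\beta^2+2\zeta^2)/3$, we have
\be
G_A/G_V=\frac{5-4P}{3}\,g,\qquad g=1-a(1+\sigma)-4n,
\label{ga}
\ee
\be
\Delta u+\Delta d=g-2a+4n,\qquad \Delta s=-a\alpha^2 .
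\label{spin}
\ee
The flavor asymmetry of \cite{DG2} similarly becomes
$\bar d-\bar u=a[1-(\beta+2\zeta)/3]+2n$. The measured $G_A/G_V$ fixes $g$
as an increasing function of $P$.

We turn to the magnetic moments. In nuclear magnetons, Eq.~(\ref{loop})
gives
\[
\mu_u=\frac23X+\int(1-y)w,\qquad \mu_d=-\frac13X-\int\Big(1-\frac y2\Big)w .
\]
The nucleon moments obey $\mu_p+\mu_n=\mu_u+\mu_d$ and
$\mu_p-\mu_n=(5-4P)(\mu_u-\mu_d)/3$. They take their measured values if and
only if
\be
\int w=b(P),\qquad X=X_0+\frac32\int yw,
\label{mag}
\ee
where
\be
b(P)=\frac32\Big[\frac{\mu_p-\mu_n}{5-4P}-\mu_p-\mu_n\Big],\qquad
X_0=3(\mu_p+\mu_n).
\ee
Thus the moments prescribe the strength of the cloud at each angle. A common
scale factor corresponds to $w=0$, which is impossible because $b>0$.

For the charge radii, let $\rho$ and $\lambda$ be the Jacobi coordinates,
and let $\psi^s\propto\exp[-(\rho^2+\lambda^2)/2R^2]$ and
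$\psi''=(\rho^2-\lambda^2)\psi^s/\sqrt3R^2$. In the $ddu$ basis the neutron
is
\[
\cos\phi\,\chi''\psi^s+\sin\phi\,(\chi'\psi'-\chi''\psi'')/\sqrt2 ,
\]
and $\sum e_ir_i^2=(\lambda^2-\rho^2)/3$. The diagonal elements of this
operator vanish under $\rho\leftrightarrow\lambda$. The interference term is
$\sqrt{2/3}\,R^2\sin\phi\cos\phi$. For the sum of proton and neutron the
operator is $(\rho^2+\lambda^2)/3$, with expectation value $R^2(1+2P/3)$.

To these we add the Sachs radii of the quarks and the Darwin--Foldy terms,
as is done for nuclei to order $1/m^2$ \cite{Friar}. The spin--orbit term
vanishes for $L=0$. In accordance with \cite{Isgur}, no nucleon Foldy term
is added. The result is
\begin{align}
\av{r_n^2}&=\sqrt{\tfrac23}\,R^2\sin\phi\cos\phi-\frac{X}{2M^2}\int hw,
\label{rn}\\
\av{r_p^2}+\av{r_n^2}&=R^2\Big(1+\frac{2P}3\Big)
+\frac{3}{4M^2}\Big(X^2-1+X\int pw\Big).\label{rs}
\end{align}
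We eliminate $R^2$ and define
\[
S=-\frac{\sqrt{2/3}\,\sin\phi\cos\phi}{1+2P/3},\quad
B=4M^2\big(\av{r_p^2}+\av{r_n^2}\big)+3,\quad T_0=-4M^2\av{r_n^2}.
\]
Both radii are then reproduced if and only if
\be
T\equiv S\,(B-3X^2)+X\int kw=T_0,\qquad k=2h-3Sp .
\label{rad}
\ee

Our inputs \cite{PDG} are $G_A/G_V=1.2754$, $\mu_p=2.792847$,
$\mu_n=-1.913043$, $r_p=0.8409$~fm, $\av{r_n^2}=-0.1155$~fm$^2$,
$m_\pi=139.57$~MeV and $f_\pi=92.1$~MeV. They give
\[
X_0=2.63941,\quad K=2.6289,\quad B=56.5035,\quad T_0=10.4454,\quad
z=0.022127X^2 .
\]
Since $g\le1$, any solution has $P<0.294$, $b<0.526$ and $X_0<X<3.43$. In
this region $b$, $b/g^2$ and $|S|$ increase with $P$, and $|S|<0.32$. Hence
$k$ is positive and convex for $S\ge0$. Moreover
\be
\frac{\partial T}{\partial S}=B-3X^2-3X\int pw
=4M^2R^2\Big(1+\frac{2P}3\Big)>19 .
\label{dTS}
\ee
So $R^2$ is always positive, and $T$ increases with $S$ at fixed $w$ and
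$X$.

For a step form factor $G=\gamma\,\theta(y_0-y)$ all integrals are
elementary. Put $I_j=\int_0^{y_0}y^j/D$ and $d=(z-z^2/4)^{1/2}$. Then
\begin{align}
I_0&=\frac1d\Big[\arctan\frac{y_0-z/2}{d}+\arctan\frac{z}{2d}\Big],\qquad
I_1=\frac12\ln\frac{D(y_0)}{z}+\frac z2I_0,\nonumber\\
I_{j+2}&=\frac{y_0^{j+1}}{j+1}+z(I_{j+1}-I_j),\qquad
H=\frac1{4-z}\Big[\frac{2y_0}{2-y_0}-zI_0\Big].
\label{closed}
\end{align}
The integrals of $hy^2/D$ and $py^2/D$ are $I_h=3I_1+3H-5I_2$ and
$I_p=I_2+2I_3-4H$. Writing $\av{\cdot}$ for an average with weight $w$, we
have $\av y=I_3/I_2$, $\av h=I_h/I_2$ and $\av p=I_p/I_2$. The first of
Eqs.~(\ref{mag}) reads $\gamma=bX/(Kg^2I_2)$.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & I ($-$) & II & III ($+$)\\ \hline
$\gamma$ & 1 & 0.624 & 0.552\\
$y_0$ & 0.6212 & 0.9 & 1\\
$P$ & 0.06307 & 0.09458 & 0.10268\\
$X$ & 2.74718 & 2.82504 & 2.85348\\ \hline
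$g$ & 0.80590 & 0.82788 & 0.83373\\
$b$ & 0.16708 & 0.20762 & 0.21841\\
$S$ & 0.19047 & 0.22476 & 0.23196\\
$I_2$ & 0.2688 & 0.5215 & 0.6181\\
$I_3$ & 0.1156 & 0.3108 & 0.4039\\
$I_h$ & 1.1857 & 1.3975 & 1.4723\\
$I_p$ & 0.0550 & 0.0221 & $-0.0513$\\
$n$ & 0.00654 & 0.01095 & 0.01250\\ \hline
$\phi$ & $-14.5^\circ$ & $-17.9^\circ$ & $-18.7^\circ$\\
$m$ (MeV) & 341.5 & 332.1 & 328.8\\
$R^2$ (GeV$^{-2}$) & 9.15 & 8.68 & 8.57\\
cutoff $m\sqrt{\tau(y_0)}$ (GeV) & 0.34 & 0.95 & none\\
$\av{r_n^2}$, mixing (fm$^2$) & $-0.0707$ & $-0.0807$ & $-0.0827$\\
$\av{r_n^2}$, cloud (fm$^2$) & $-0.0448$ & $-0.0348$ & $-0.0328$\\ \hline
\end{tabular}
\end{center}
\caption{Three solutions of Eqs.~(\ref{mag}) and (\ref{rad}). The entries
were evaluated by hand from Eq.~(\ref{closed}) and can be checked by
substitution.}
\end{table}

Table 1 lists three solutions. We label the quantities of solution I by $-$
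and those of solution III by $+$, and write $y_-=0.6212$. Our main result is
that these two are extreme. {\em An admissible form factor and values of
$m$, $R$ and $a$ which reproduce $G_A/G_V$, $\mu_p$, $\mu_n$, $\av{r_p^2}$
and $\av{r_n^2}$ exist if and only if $\phi<0$ and $P_-\le P\le P_+$, that
is,}
\be
-18.7^\circ\le\phi\le-14.5^\circ .
\label{main}
\ee
The proof uses the sign-change comparisons of the classical moment problem
\cite{KS}. Some care is needed because $m$ itself depends on $G$ through
Eq.~(\ref{mag}). We assume Eq.~(\ref{mag}) throughout and proceed in four
steps.

(i) {\em The angle is negative.} Since $X>X_0$, we have
$D\ge(X_0/X_+)^2D_+$. If $S\le0$, Eqs.~(\ref{w}) and (\ref{dTS}) give
\[
T\le2X\int hw\le2K\,(X_+/X_0)^2\,I_{h+}=9.05<T_0 .
\]
The cloud alone therefore cannot produce the neutron radius.

(ii) {\em If $P>P_+$, then $T>T_0$.} By Eq.~(\ref{dTS}) we may replace $S$
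by $S_+$, also inside $k$. Then $\av k_+=4.822$ and $k(1)=2.696$.

We use the following fact. Suppose that $u$ changes sign once, from positive
to negative, at $y_1$, and that $\int uw_0=0$ for a weight $w_0$. For any
non-increasing $F$,
\[
\int uFw_0=\int u\,[F-F(y_1)]\,w_0\ge0 .
\]
Thus a non-increasing factor in the weight cannot raise $\av y$. It cannot
lower $\av k$ as long as $\av k>k(1)$, because the convex function $k$
crosses such a level only once.

If $X\le X_+$, the ratio $w/w_+\propto G\,(z_++\tau)/(z+\tau)$ is
non-increasing. Hence $\av k\ge\av k_+$, and $b>b_+$ gives
\[
T>S_+(B-3X^2)+Xb_+\av k_+ .
\]
The right side decreases with $X$ for $X\ge X_0$ and equals $T_0$ at $X_+$.
So $T>T_0$.

If $X>X_+$, put $\xi=(X/X_+)^2<1.45$. Then $D_+\le D\le\xi D_+$. For
constant $G$, the average of a positive function therefore differs from its
value in solution III by at most a factor $\xi$. As $4.822/1.45>k(1)$, the
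fact above applies, and every non-increasing $G$ has
$\av y\le\xi\av y_+$ and $\av k\ge\av k_+/\xi$. Equation~(\ref{mag}) now
gives
\be
b=\frac{2(X-X_0)}{3\av y}\ge b_+\,\frac{X-X_0}{X_+-X_0}\,\frac{X_+^2}{X^2},
\label{bX}
\ee
and consequently
\be
T\ge f(X)\equiv S_+(B-3X^2)
+b_+X_+\av k_+\,\frac{X-X_0}{X_+-X_0}\,\frac{X_+^3}{X^3}.
\label{f}
\ee
The function $f$ is concave for $X<2X_0$, with $f(X_+)=T_0$ and
$f(3.43)=11.3$. So again $T>T_0$.

Since $(X-X_0)/X^2$ increases for $X<2X_0$, Eq.~(\ref{bX}) also shows that
$X>X_+$ requires $P>P_+$.

(iii) {\em If $P<P_-$, then $T<T_0$.} We may replace $S$ by $S_-$. Then
$\av k_-=8.705$, and $k(y_-)=2.736$ exceeds $k(1)=2.571$. By convexity,
$k-k(y_-)$ is positive below $y_-$ and negative above it. Put
\[
\epsilon=b_--b>0,\qquad \delta=\max(X_--X,0)<0.108 .
\]
From $G\le1$ and $g\le g_-$ it follows that, on $[0,y_-]$,
\[
w\le\max\big[1,(X_-/X)^3\big]\,w_-\le(1+1.2\delta)\,w_- .
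\]
For both $u=k$ and $u=-y$ we therefore have
\[
\int uw\le u(y_-)\,b+(1+1.2\delta)\,b_-\big[\av u_--u(y_-)\big].
\]
With the entries of Table 1 these two inequalities become
\begin{align}
\int kw&\le b_-\av k_--2.73\,\epsilon+1.2\,\delta,\label{kb}\\
\int yw&\ge b_-\av y_--0.622\,\epsilon-0.039\,\delta,\label{yb}
\end{align}
where $b_-\av k_-=1.454$.

If $X\ge X_-$, Eq.~(\ref{kb}) gives $T<S_-(B-3X^2)+Xb_-\av k_-$. This
expression decreases with $X$ and equals $T_0$ at $X_-$. If $X<X_-$,
Eqs.~(\ref{mag}) and (\ref{yb}) give $\delta\le0.933\epsilon+0.059\delta$,
so that $\delta\le\epsilon$. Then
\[
T-T_0\le(6S_-X_--1.45-1.53X)\,\delta<-2\delta<0 .
\]

The same estimate shows that $P\ge P_-$ requires $X\ge X_-$. Indeed, because
$g^2/b$ decreases with $P$, the weight $wb_-/b$ obeys Eq.~(\ref{yb}) with
$\epsilon=0$. As $b\ge b_-$, so does $w$. A positive $\delta$ would then
satisfy $\delta\le0.059\delta$, which is impossible.

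(iv) {\em Every $P$ between $P_-$ and $P_+$ occurs.} Fix such a $P$ and
consider step form factors. For each $y_0$, Eq.~(\ref{mag}) reads
\[
\frac{X-X_0}{X^2}=\frac{3b}{2}\,\frac{I_3}{X^2I_2}.
\]
The left side increases strictly with $X$. The right side does not increase,
because $I_3$ decreases and $X^2I_2$ increases. There is thus a unique root
in $(X_0,3.43)$, and it is continuous in $y_0$. So are $\gamma$ and $T$.

At $y_0=1$ we have $X\le X_+$ by (ii), and hence
$\gamma\le\gamma_+<1$. Now $\xi\le1$, and the inequalities (\ref{bX}) and
(\ref{f}) are reversed. By concavity, $T\le f(X)\le T_0$.

As $y_0\to0$, $\gamma$ diverges. Let $y_s$ be the largest $y_0$ at which
$\gamma=1$. For this form factor put $\delta=X-X_-\ge0$ and
$\epsilon=b-b_->0$. Here $I_2=bX/Kg^2$ exceeds its value in solution I,
while $D\ge D_-$. Hence $y_s\ge y_-$, and
\[
w\ge(X_-/X)^3w_-\ge(1-1.1\delta)\,w_- .
\]
We integrate this against $1-y$ and use Eq.~(\ref{mag}). The result is
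$\delta\le1.5\epsilon+0.158\delta$, so that $\delta\le1.8\epsilon$.

In the range considered, $dS/dP>0.69$ and $db/dP<1.35$, which gives
$S-S_->\epsilon/2$. The derivative (\ref{dTS}) exceeds 31 there. With $k$
taken at $S_-$, the bound on $w$ gives $X\int kw\ge3.995\,(X_-/X)^2$.
Together these yield
\[
T-T_0\ge15.5\,\epsilon-3S_-(X^2-X_-^2)-2.91\,\delta
\ge15.5\,\epsilon-6.2\,\delta>0 .
\]
By continuity, $T=T_0$ for some $y_0\in[y_s,1]$, where $\gamma\le1$.

Finally, $g\le g_+$ and $X\le X_+$ imply $1-g-4n>0.11$. Equation~(\ref{ga})
therefore has a solution $a>0$ for any $\alpha$, $\beta$ and $\zeta$. This
completes the proof.

The error of $0.0017$~fm$^2$ on $\av{r_n^2}$ moves each end of the range
(\ref{main}) by about $0.4^\circ$. The value $|\phi|=20^\circ$ of
\cite{DG,DG2} lies outside the range. The one gluon exchange calculation of
Isgur, Karl and Koniuk \cite{IKK} gives a $70$ amplitude of $-0.27$, or
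$\phi\simeq-16^\circ$, which lies inside. No spectroscopic input was used to
obtain Eq.~(\ref{main}).

The proof has three further consequences, each valid for every solution.
First, $X_-\le X\le X_+$, so that
\be
328.8~{\rm MeV}\le m\le341.5~{\rm MeV}.
\ee
Second, the argument of (ii) applied to $h$ gives $\av h\ge\av h_+$. The
cloud term in Eq.~(\ref{rn}) is thus at least
$b_-X_-\av h_+/2M^2=0.024$~fm$^2$ in magnitude, more than a fifth of
$\av{r_n^2}$.

Third, let $\Delta_8=\Delta u+\Delta d-2\Delta s$. Equations~(\ref{ga}),
(\ref{spin}) and (\ref{mag}) combine into the sum rule
\be
\Delta_8-4a\alpha^2-\frac{2a}3(\beta^2+2\zeta^2)=3g-\frac{2X_0}{X}.
\ee
The right side increases with $g$ and $X$, so it lies between $0.496$ and
$0.651$. Both values are attained. The hyperon decay value
$\Delta_8=0.585\pm0.025$ \cite{Goto} is compatible with this. Before any
anomaly correction, it then implies
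\be
|\Delta s|\le\frac{\Delta_8-0.496}{4}=0.022\pm0.006 .
\ee

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & Data & Ref.~\cite{DG} & I & II\\ \hline
$G_A/G_V$ & 1.275 & 1.26 & 1.275$^*$ & 1.275$^*$\\
$\mu_p$ & 2.793 & 2.766 & 2.793$^*$ & 2.793$^*$\\
$\mu_n$ & $-1.913$ & $-1.767$ & $-1.913^*$ & $-1.913^*$\\
$\av{r_p^2}$ (fm$^2$) & 0.707 & -- & 0.707$^*$ & 0.707$^*$\\
$\av{r_n^2}$ (fm$^2$) & $-0.1155$ & $-0.114$ & $-0.1155^*$ & $-0.1155^*$\\
\hline
$\Delta_8$ & $0.585(25)$ & 0.62 & 0.585$^*$ & 0.615\\
$\bar d-\bar u$ & $0.118(12)$ E866 & fitted & 0.118$^*$ & 0.150\\
 & $0.148(39)$ NMC & & & \\
$\Delta u$ & 0.85 & 0.92 & 0.91 & 0.95\\
$\Delta d$ & $-0.41$ & $-0.34$ & $-0.36$ & $-0.33$\\
$\Delta s$ & $-0.07$ & $-0.02$ & $-0.018$ & 0\\ \hline
\end{tabular}
\end{center}
\caption{Comparison with the data \cite{PDG,Goto,sea} and with the E866 fit
of \cite{DG} at $|\phi|=20^\circ$, $R^2=9$~GeV$^{-2}$. Asterisks mark our
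inputs. The $\Delta q$ data are those quoted in \cite{DG}. No anomaly
correction is included.}
\end{table}

Table 2 completes two of the solutions. For solution I we take $a=0.141$,
$\alpha=0.353$ and $\beta=\zeta=0.257$, which fits $\Delta_8$ and the E866
asymmetry in addition to the five static quantities. The anomaly shift of
$-0.04$ per flavor used in \cite{DG} would turn its polarizations into
$0.87$, $-0.40$ and $-0.06$.

Solution II has pions only, and $G_A/G_V$ fixes $a=0.128$. Here $\Delta_8$
and $\bar d-\bar u$ are outputs. The first is within 1.2 standard deviations
of the data. The second agrees with NMC, but is 2.7 standard deviations
above E866.

These results are exact statements about the model, and they do not measure
its accuracy as an approximation to QCD. Exchange currents, relativistic
corrections to the bound-state moments, further oscillator admixtures and
the electromagnetic effects of heavier bosons are omitted, as in \cite{DG}.
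An intrinsic quark radius proportional to the charge would lower $B$. It
would leave the bound $|\phi|\ge14.5^\circ$ intact but relax the upper one.

It also matters that $a$ is a free parameter. The regulated loop itself
gives the flip probability $(4X)^{-1}\int y(2-y)w/(1-y)$, which is $0.02$
for solution I and $0.05$ for solution II. The rest of $a$ must be ascribed
to short distances. Solution III is the limit in which the cutoff is removed
at fixed $a$.

In conclusion, restoring the finite parts of the pion loop turns the
approximate reconciliation of \cite{DG} into an exact one, which includes
the ratio $\mu_p/\mu_n$ and the proton radius. Although a whole function is
left free, such a solution exists precisely for
$-18.7^\circ\le\phi\le-14.5^\circ$. Both the cloud and the mixing are needed
for the neutron radius, and the amount of mixing required agrees with that
generated by one gluon exchange.

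\end{document}
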